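\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\tz}{\tilde z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Compressible flow around a rotating obstacle]{Compressible Navier--Stokes flow around a persistently rotating obstacle: steady solutions at every Reynolds number and stability for slow motions}
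\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous isentropic gas with positive density at infinity, adhering to a three-dimensional obstacle of arbitrary shape which rotates and translates for all time. For every constant angular and translational velocity, hence for every Reynolds number, a steady strong solution exists once the Mach number is small. For every slow motion, with no decay or periodicity in time, small data generate global strong solutions. All of them converge at an algebraic rate to one flow, which is steady if the motion is. If $\gamma>3/2$, this flow also attracts all weak solutions below any given energy level, with vacuum and large oscillations allowed, provided that the motion is slow enough for that level.
\end{abstract}
\keywords{compressible Navier--Stokes equations, rotating obstacle, exterior domain, steady flow, asymptotic stability}
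\subjclass[2020]{35Q30; 76N10; 76U05}
\maketitle

\section{Introduction}

In a frame attached to a moving rigid obstacle, the isentropic flow of a viscous gas is governed by
\begin{equation}\label{eq}
\begin{cases}
\rho_t+(U-V)\cdot\nabla\rho+\rho\dv U=0,\\
\rho\big(U_t+(U-V)\cdot\nabla U+\omega\times U\big)-LU+\nabla P(\rho)=0,
\end{cases}\qquad x\in\Omega .
\end{equation}
The unknowns are the density $\rho$ and the velocity $U$. The pressure and the viscous operator are
\[
P(\rho)=a\rho^\gamma,\qquad L=\mu\Delta+(\mu+\lambda)\nabla\dv,\qquad a>0,\quad\gamma\ge1,\quad\mu>0,\quad2\mu+3\lambda\ge0 .
\]
The obstacle $S\subset B_1$ is the closure of a smooth bounded open set, and $\Omega=\R^3\setminus S$ is connected. The obstacle moves with the prescribed velocity $V(x,t)=\xi(t)+\omega(t)\times x$. We impose
\begin{equation}\label{bc}
U=V\ \text{ on }\pt\Omega,\qquad(\rho,U)\to(\rho_\infty,0)\ \text{ as }|x|\to\infty,\qquad\rho_\infty>0 .
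\end{equation}

For incompressible fluids the basic questions about this problem have been answered. Hishida \cite{H99} constructed local solutions. Steady flows exist for every angular velocity by the work of Borchers \cite{Bo} and Galdi \cite{G03}. For slow rotation, Galdi and Silvestre \cite{GS} and Hishida and Shibata \cite{HS} proved that they are stable. Time-dependent motions are treated in \cite{H18}.

Much less is known for a gas. Kra\v cmar, Ne\v casov\'a and Novotn\'y \cite{KNN} constructed weak solutions of the evolution problem. Eiter, Ne\v casov\'a and Oschmann \cite{ENO} recently proved weak-strong uniqueness and justified the low Mach number limit. Farwig and Pokorn\'y \cite{FP} solved the linearized steady problem in the whole space. Our starting point is the paper of Chen and Zhang \cite{CZ}, who obtained global classical solutions under the Navier slip condition. In their theorem the gas has small total mass, so that $\rho_\infty=0$, and $\omega\in W^{4,1}(0,\infty)$, so that the obstacle turns through a finite total angle.

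Without rotation, global solutions go back to Matsumura and Nishida \cite{MN} for small data, to Hoff \cite{Ho} and Huang, Li and Xin \cite{HLX} for small energy, and to Lions \cite{Li} for large data. Small steady flows past an obstacle were constructed by Novotn\'y and Padula \cite{NP}. In the whole space, the stability of small forced flows was proved by Shibata and Tanaka \cite{ST} and Deguchi \cite{D1,D2}. In bounded domains, steady strong solutions with large forces and small Mach number are due to Choe and Jin \cite{CJ}; see also \cite{DJJY}. To our knowledge, neither a steady solution nor a global strong solution of \eqref{eq}--\eqref{bc} has been constructed for an obstacle of general shape rotating at a constant nonzero speed, however small. The aim of this paper is to prove the compressible counterparts of the existence and stability theorems above.

We use the following notation.

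$\bullet$ $B_R=\{|x|<R\}$, $\Omega_R=\Omega\cap B_R$ and $\|\cdot\|_q=\|\cdot\|_{L^q}$. The $L^{q,r}$ are the Lorentz spaces, and $\dot H^1=\{f\in L^6(\R^3):\nabla f\in L^2\}$.

$\bullet$ $\Delta_j$ are radial homogeneous Littlewood--Paley blocks and $S_J=\sum_{j\le J}\Delta_j$. Functions on the fluid domain are extended by zero before these operators are applied. With the same convention,
\[
\|f\|_*=\|f\|_{L^2(\R^3)+\dot H^1}\simeq\|\min\{1,|\zeta|\}\hat f(\zeta)\|_2 .
\]

$\bullet$ $X$ is the space of $f\in L^6(\Omega)$ with
$\|f\|_X=\|\nabla f\|_{H^1(\Omega)}+\sup_{j\le0}2^{j/2}\|\Delta_jf\|_2<\infty$.
It contains $H^2(\Omega)$, and also $(1+|x|^2)^{-1/2}$, which has infinite energy.

$\bullet$ A \emph{strong solution} on a time interval $I$ is a solution of \eqref{eq}--\eqref{bc} such that, on compact subintervals, $\inf\rho>0$, $(\rho-\rho_\infty,U)\in L^\infty_tX$ and $\nabla U\in L^2_tH^2$. We put
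\[
\cN_I(\rho,U)=\sup_{t\in I}\|(\rho-\rho_\infty,U)\|_X+\sup_{I'\subset I,\,|I'|\le1}\Big(\int_{I'}\|\nabla U\|_{H^2}^2dt\Big)^{1/2}.
\]

$\bullet$ $\delta=\|(\xi,\omega)\|_{W^{2,\infty}(\R)}$. A motion given only for $t\ge0$ is first extended to $\R$.

Our first result puts no restriction on the Reynolds number.

\begin{theorem}\label{T1}
Let $\xi,\omega\in\R^3$ be arbitrary constant vectors. There are $a_0$ and $C$, depending only on $S,\mu,\lambda,\gamma,\rho_\infty,\xi,\omega$, such that for every $a\ge a_0$ the problem \eqref{eq}--\eqref{bc} has a steady solution with $\rho\ge\rho_\infty/2$ and
\[
\|U\|_6+\|\nabla U\|_2\le C,\qquad\|\nabla U\|_{H^2}\le Ca^{4/5},\qquad\|\rho-\rho_\infty\|_6+\|\nabla\rho\|_{H^1}\le Ca^{-1/5}.
\]
\end{theorem}

The condition $a\ge a_0$ says that the Mach number is small. In the next two theorems $a>0$ is arbitrary.

\begin{theorem}\label{T2}
Let $0<\beta<1/4$. There are $\varepsilon,C>0$, depending only on $\beta,S,\mu,\lambda,a,\gamma,\rho_\infty$, such that the following holds if $\delta\le\varepsilon$.

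\textup{(1)} If $\|(\rho_0-\rho_\infty,U_0)\|_X\le\varepsilon$ and $U_0=V(0)$ on $\pt\Omega$, there is a unique global strong solution with initial data $(\rho_0,U_0)$, and
\begin{equation}\label{bound}
\cN_{[0,\infty)}(\rho,U)\le C\big(\delta+\|(\rho_0-\rho_\infty,U_0)\|_X\big).
\end{equation}

\textup{(2)} There is exactly one strong solution $(\rho_*,U_*)$ on $\R$ with $\cN_\R(\rho_*,U_*)\le C\delta$. For every solution in \textup{(1)}, the difference $z=(\rho-\rho_*,U-U_*)$ tends to zero uniformly in $\Omega$, and
\begin{equation}\label{decay}
\|z(t)\|_{L^2+L^6}+\Big(\int_t^{t+1}\|\nabla(U-U_*)\|_2^2\,dt'\Big)^{1/2}\le C(1+t)^{-\beta}\|z(0)\|_X .
\end{equation}

\textup{(3)} If $\xi$ and $\omega$ are constant, then $(\rho_*,U_*)$ is steady. If they are constant for $t\ge t_0$, every solution in \textup{(1)} converges, at the rate in \eqref{decay}, to the steady flow of the terminal motion.
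\end{theorem}

Part (3) solves Finn's starting problem for a gas and a slowly rotating body. For $\gamma>1$ let
\[
\cH(\rho|r)=\frac{P(\rho)-P'(r)(\rho-r)-P(r)}{\gamma-1}.
\]
The definition of a finite energy weak solution is recalled in Section 5.

\begin{theorem}\label{T3}
Let $\gamma>3/2$. For every $E_0>0$ there is $\delta_0>0$ with the following property. If $\delta\le\delta_0$, then every finite energy weak solution of \eqref{eq}--\eqref{bc} with
$\int_\Omega\big(\frac12\rho_0|U_0|^2+\cH(\rho_0|\rho_\infty)\big)dx\le E_0$ satisfies
\[
\lim_{t\to\infty}\int_t^{t+1}\Big(\|\nabla(U-U_*)\|_2^2+\|\rho-\rho_*\|_{L^{3/2}+L^6}^2\Big)dt'=0 .
\]
\end{theorem}

We do not treat fast rotation at large Mach number, and we do not claim that the large flows of Theorem \ref{T1} are unique or stable. The boundary condition and the far field differ from those of \cite{CZ}, whose theorem is not a special case of ours.

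Let us describe the difficulties. Under the no-slip condition the effective viscous flux has no usable boundary value. We use instead that $(3\mu+\lambda)\dv U$ and the pressure have the same trace up to controlled terms, a property of the Cosserat operator (compare Crouzeix \cite{Cr}). We combine it with the transport equation for $\Delta P$, familiar from Beir\~ao da Veiga \cite{BV}. This gives a Hilbert norm in which the pressure is damped, and in which transport costs only derivatives of the velocity. The unbounded coefficient $\omega\times x$ is then harmless.

In Theorem \ref{T1}, the rotating body radiates sound, and we have no bounds for higher norms that are uniform in the Mach number. We let them grow. The linear theory tolerates norms up to a small multiple of $a$, whereas the extension method of Leray and Hopf and Hoff's estimate for the acceleration \cite{Ho} bound them by $Ca^{4/5}$.

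In Theorem \ref{T2}, the body works on the gas forever, so the energy need not stay bounded. We measure low frequencies in $\dot B^{1/2}_{2,\infty}$, as Deguchi \cite{D1,D2} does in the whole space. With an obstacle, these frequencies are driven by the force on the body, which is linear in the unknown and has no small coefficient. We cut at a small frequency $\kappa$, in the spirit of Schonbek \cite{Sc}. An energy estimate for the part above $\kappa$ controls averages of the force over times $\kappa^{-2}$. The part below $\kappa$ sees only such averages, and the resulting loop gains a factor $\kappa^{1/2}$. No spectral analysis is needed. The steady flow is then obtained from stability, as in Valli \cite{Va}. Theorem \ref{T3} uses the relative energy method \cite{FJN}.

Section 2 collects the local theory and the linear estimates. Sections 3, 4 and 5 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively.

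\section{Preliminaries}

After dividing the equations by $\rho_\infty$ we may take $\rho_\infty=1$. We write
\[
p=P(\rho)-P(1),\qquad\cQ(w)=\mu\|\nabla w\|_2^2+(\mu+\lambda)\|\dv w\|_2^2,
\]
and fix a smooth radial function $\chi$ which is $0$ on $B_2$ and $1$ outside $B_3$. Given $\varphi\in C_c^\infty(B_2)$ equal to $1$ near $S$, put
\begin{equation}\label{b}
b=\tfrac12\curl\big(\varphi\,(\xi\times x-|x|^2\omega)\big).
\end{equation}
Then $\dv b=0$, and $b=V$ near $S$.

Let $O(t)\in SO(3)$ and $y_0(t)$ solve $O'x=O(\omega\times x)$ and $y_0'=O\xi$, with $O(0)=I$ and $y_0(0)=0$. In the \emph{laboratory frame} $y=y_0+Ox$, $u=OU$, the system \eqref{eq} becomes
\begin{equation}\label{lab}
\rho_t+\dv(\rho u)=0,\qquad\rho(u_t+u\cdot\nabla u)-Lu+\nabla p=0\quad\text{in }\Omega(t)=y_0(t)+O(t)\Omega ,
\end{equation}
with $u=b$ on $\pt\Omega(t)$. Here $b$ and $\chi$ are carried along with the body and keep their names. If $\delta\le1$, then $b,b_t,b_{tt}$ are $O(\delta)$ in every $C^k$. All our spatial norms are the same in both frames.

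\begin{proposition}\label{local}
There is $\ep_0>0$ with the following property. Let $\delta\le1$, $(\rho_0-1,U_0)\in H^2$, $\|\nabla\rho_0\|_{H^1}\le\ep_0$ and $U_0=V(0)$ on $\pt\Omega$. Then there is a strong solution with $(\rho-1,U)\in C([0,T];H^2)$, where $T>0$ depends on the data only through their $H^2$ norm. Moreover, any two strong solutions with the same data coincide.
\end{proposition}

\begin{proof}
We reduce the problem to the classical iteration (see \cite{Va}). Let $\Phi_t:\Omega\to\Omega(t)$ be the flow of $b$. For $t\le1$ it is the identity outside a fixed ball, and $\Phi_t-\mathrm{id}=O(t)$ in every $C^k$. Put $w=(u-b)\circ\Phi_t$. Then \eqref{lab} consists of a transport equation for $\rho\circ\Phi_t$ with velocity $(\nabla\Phi_t)^{-1}w$, which propagates $H^2$ regularity, and a Dirichlet problem $w_t-Lw=F$ in $\Omega$. No unbounded coefficient remains. The energy estimate for $w_t$ and elliptic regularity give
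\[
\|w\|_{L^\infty H^2\cap L^2H^3}+\|w_t\|_{L^\infty L^2\cap L^2H^1}\le C\big(\|w(0)\|_{H^2}+\|F(0)\|_2+\|F\|_{L^2H^1}+\|F_t\|_{L^2H^{-1}}\big).
\]
The second order terms in $F$ have coefficients of size $O(\ep_0+T^{1/2})$, and the other terms gain a positive power of $T$. So the iteration preserves a ball in these norms and contracts in $L^\infty L^2\cap L^2H^1$.

For a strong solution, $\rho_t$ and $u_t$ lie in $L^\infty L^2\cap L^2H^1$. Hence the difference of two strong solutions with the same data lies in $L^2$. It vanishes by the $L^2$ energy estimate and Gronwall's inequality, since the velocity gradients are in $L^2H^2$.
\end{proof}

We use without comment H\"older's inequality in Lorentz spaces, the embedding $\dot H^1\subset L^{6,2}$, and the following consequences of Bernstein's inequality and real interpolation:
\begin{equation}\label{bern}
\|f\|_{L^{6/(3-2s),\infty}}\le C\sup_j2^{js}\|\Delta_jf\|_2,\qquad\|\Delta_jf\|_2\le C2^{3j(\frac1r-\frac12)}\|f\|_{L^{r,\infty}},
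\end{equation}
for $0<s<3/2$ and $1<r<2$. For Sobolev's inequality in $\Omega$, Ne\v cas' inequality and the Stokes problem we refer to \cite{Gb}.

\begin{lemma}\label{ineq}
\textup{(i)} $\|f\|_{L^{3,\infty}}+\|f\|_\infty+\|f\|_*\le C\|f\|_X$ and $\|gf\|_2\le C\|g\|_{L^{3,\infty}\cap L^\infty}\|f\|_*$.

\textup{(ii)} $\|\nabla f\|_{H^{k-1}(\Omega)}\le\eta\|\nabla f\|_{H^k(\Omega)}+C_\eta\|f\|_*$ for $k=1,2$ and $\eta>0$.

\textup{(iii)} $\|f\|_*\simeq\|\nabla f\|_{H^{-1}(\Omega)}$ for $f\in L^2(\Omega)$.

\textup{(iv)} If $R\ge8$ and $f$ has mean zero on $\Omega_R$, then, with $C$ independent of $R$,
\[
\|f\|_6\le C\|\nabla f\|_2,\qquad\|f\|_2\le C\sup\Big\{\int f\dv\phi:\ \phi\in H^1_0(\Omega_R),\ \|\nabla\phi\|_2\le1\Big\}.
\]
\end{lemma}

\begin{proof}
For $f\in X$, Sobolev's inequality bounds $\|f\|_6$ and $\|f\|_\infty$, and the splitting $f=\chi f+(1-\chi)f$ bounds $\|f\|_*$. Also $S_0f\in L^{3,\infty}$ by \eqref{bern}, and $f-S_0f\in L^2\cap L^6$. The product estimate follows from $L^{3,\infty}\cdot L^{6,2}\subset L^2$. For (ii), interpolate for $f-S_0f$ and note that $\|\nabla S_0f\|_{H^2}\le C\|f\|_*$.

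For (iii) and (iv), let $m$ be the mean of $f$ on $\Omega_4$ and $\tilde f=\chi f+(1-\chi)m$. Then $\nabla\tilde f=\chi\nabla f+(f-m)\nabla\chi$, and the Ne\v cas and Poincar\'e inequalities control $f-m$ on $\Omega_4$. This reduces (iii) to $\R^3$, where it is Plancherel's theorem. It reduces (iv) to $B_R$, where both inequalities are scale invariant.
\end{proof}

In the next two lemmas $D$ is $\Omega$ or $\Omega_R$ with $R\ge8$, and \emph{constants do not depend on $R$}. The boundaries of these domains are uniformly smooth. Elliptic and interpolation estimates obtained by summing over patches of unit size are therefore uniform. For instance,
\begin{equation}\label{lame}
\|\nabla w\|_{H^{k+1}}\le C\big(\|Lw\|_{H^k}+\|\nabla w\|_2\big)\qquad\text{if }w|_{\pt D}=0,\quad k=0,1 .
\end{equation}
For each component $\Gamma$ of $\pt D$ let $D_\Gamma\subset D$ be a collar of small fixed width. Define Hilbert seminorms by
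\[
[p]^2=\sum_\Gamma\inf\big\{\|\nabla q\|_{H^1(D_\Gamma)}^2:\ q=p\text{ on }\Gamma\big\},\qquad\langle p,p\rangle=N\|\Delta p\|_2^2+[p]^2 .
\]
The constant $N\ge1$ is fixed in Lemma \ref{coer}. Apply the Dirichlet estimate to $p-q$ near $\Gamma$ and the interior estimate elsewhere. This gives
\begin{equation}\label{equiv}
\langle p,p\rangle\le C\|\nabla p\|_{H^1}^2,\qquad\|\nabla p\|_{H^1}^2\le C\big(\langle p,p\rangle+\|\nabla p\|_2^2\big).
\end{equation}

\begin{lemma}\label{coer}
One can choose $N$ so that the following holds. If $\nabla w\in H^2$, $\nabla p\in H^1$, $Lw-\nabla p=f$ in $D$ and $w=0$ on $\pt D$, then
\[
\langle\dv w,p\rangle\ge c\big(\|\nabla w\|_{H^2}^2+\|\nabla p\|_{H^1}^2\big)-C\big(\|f\|_{H^1}^2+\|\nabla w\|_2^2+\|\nabla p\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Put $\pi=p-(\mu+\lambda)\dv w$ and $K=\|\Delta p\|_2+\|f\|_{H^1}+\|\nabla w\|_{H^1}+\|\nabla p\|_2$. We have
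\begin{equation}\label{flux}
(2\mu+\lambda)\Delta\dv w=\Delta p+\dv f,\qquad\mu\Delta w=\nabla\pi+f .
\end{equation}
Thus $\|\Delta\pi\|_2+\|\nabla\pi\|_2\le CK$. In $D_\Gamma$, let $\pi_1$ be obtained by gluing local averages of $\pi$ with a partition of unity of unit scale. By Poincar\'e's inequality, $\|\pi-\pi_1\|_{H^1}+\|\nabla\pi_1\|_{H^1}\le CK$. Let $\pi_2\in H^2\cap H^1_0(D_\Gamma)$ solve $\Delta\pi_2=\Delta(\pi-\pi_1)$, and set $\pi_0=\pi_1+\pi_2$ and $h=\pi-\pi_0$. Then
\[
\Delta h=0,\qquad\|h\|_{H^1(D_\Gamma)}+\|\nabla\pi_0\|_{H^1(D_\Gamma)}\le CK .
\]
Let $d$ be the distance to $\Gamma$ and $\psi=\mu w\cdot\nabla d-\frac12dh$. This function vanishes on $\Gamma$. In its Laplacian the terms containing $\nabla h$ cancel:
\[
\Delta\psi=(f+\nabla\pi_0)\cdot\nabla d+2\mu\nabla w:\nabla^2d+\mu w\cdot\nabla\Delta d-\tfrac12h\Delta d .
\]
The right side and $\psi$ are bounded by $CK$ in $H^1(D_\Gamma)$. Hence $\|\psi\|_{H^3}\le CK$ in a smaller collar. On $\Gamma$ we have $\nabla d\cdot\nabla\psi=\mu\dv w-h/2$, that is,
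\[
(3\mu+\lambda)\dv w-p=2\nabla d\cdot\nabla\psi-\pi_0 .
\]
Therefore $[(3\mu+\lambda)\dv w-p]\le CK$. Together with \eqref{flux}, this yields
\[
\langle\dv w,p\rangle\ge\frac{N\|\Delta p\|_2^2}{2(2\mu+\lambda)}+\frac{[p]^2}{2(3\mu+\lambda)}-CN\|f\|_{H^1}^2-CK^2,
\]
with $C$ independent of $N$. Choose $N$ so large that the term $\|\Delta p\|_2^2$ in $K^2$ is absorbed. The lemma follows from \eqref{lame}, \eqref{equiv} and $\|\nabla w\|_{H^1}^2\le C\|\nabla w\|_2\|\nabla w\|_{H^2}$.
\end{proof}

\begin{lemma}\label{transp}
Let $v=0$ on $\pt\Omega$ and, if $D=\Omega_R$, let $v=-\omega\times x$ on $\pt B_R$. Put $|v|_\sharp=\|\nabla v\|_\infty+\|\nabla^2v\|_3$. If $|v|_\sharp\in L^1_t$, $\nabla p\in L^\infty_tH^1$, $g\in L^1_tH^2$ and $p_t+v\cdot\nabla p=g$, then
\[
\Big|\frac12\frac d{dt}\langle p,p\rangle-\langle g,p\rangle\Big|\le C|v|_\sharp\|\nabla p\|_{H^1}^2 .
\]
In particular, this applies when $p$, $v$ and $g$ are independent of $t$.
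\end{lemma}

\begin{proof}
Integrate $(\pt_t+v\cdot\nabla)\Delta p=\Delta g-\Delta v\cdot\nabla p-2\nabla v:\nabla^2p$ along the flow of $v$. This treats $\|\Delta p\|_2^2$. The flow fixes $\pt\Omega$ pointwise and rotates $\pt B_R$, so it preserves $[\,\cdot\,]$.
\end{proof}

Finally, we record Hoff's identities \cite{Ho} in a rotating frame.

\begin{lemma}\label{hoff}
Let $v=\tilde U-\omega\times x$ with $\dv\tilde U=\dv U$. Let a dot denote $\pt_t+v\cdot\nabla$ on scalars and $\pt_t+v\cdot\nabla+\omega\times{}$ on vectors. Suppose that $\dot\rho+\rho\dv U=0$ and $\tau\rho A=LU-\nabla p$, where $A=\dot U$ and $\tau$ is a constant. Then
\begin{gather}
\dot p=-\gamma P\dv U,\qquad\dv A=(\dv U)\dot{}+\pt_i\tilde U^k\pt_kU^i,\label{h1}\\
\tau\rho\dot A=LA-\nabla\dot p+\dv\cR,\label{h2}
\end{gather}
where $\cR$ is bilinear in $\nabla\tilde U$ and $(\nabla U,p)$, with constant coefficients.
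\end{lemma}

\begin{proof}
The terms containing $\omega$ form the generator of rotations, which commutes with $\nabla$, $\dv$ and $L$. This gives \eqref{h1}. For \eqref{h2}, apply $F\mapsto\dot F+F\dv U$ to the momentum equation. Then use $\tilde U\cdot\nabla\pt_iU=\pt_i(\tilde U\cdot\nabla U)-\pt_i\tilde U\cdot\nabla U$ and
\[
\pt_k(\tilde U^k\pt_if)=\pt_i(\tilde U\cdot\nabla f)+\pt_i(f\dv\tilde U)-\pt_k(f\pt_i\tilde U^k).\qedhere
\]
\end{proof}

\section{The case with arbitrary angular velocity}

In this section $\xi$ and $\omega$ are constant. Constants may depend on them, but not on $a\ge1$, $R\ge8$ or $\tau\in[0,1]$.

\subsection{Reduction to bounded domains}
In \eqref{b} we take Hopf's cut-off $\varphi=\varphi_0(\alpha\log(\alpha/d))$. Here $d=\operatorname{dist}(x,S)$, and $\varphi_0$ is smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty]$. Then $b$ is supported in $\{d\le\alpha\}$ and $|\nabla b|\le C\alpha d^{-2}$. By Hardy's inequality we can fix $\alpha$ so that
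\begin{equation}\label{hopf}
\int|\nabla b||w|^2\le\frac\mu4\|\nabla w\|_2^2\qquad\text{for }w\in H^1_0(\Omega_R).
\end{equation}
Let $\xi_R=\frac12\curl(\varphi_1(x/R)\,\xi\times x)$, where $\varphi_1\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. Then $\xi_R=\xi$ on $B_{R/2}$, and $\nabla\xi_R$ and $\nabla^2\xi_R$ are bounded in $L^3\cap L^\infty$.

Let $H$ be the space of functions in $H^2(\Omega_R)$ with mean zero, identified with $H^2/\R$. For $(w,p)\in(H^3\cap H^1_0)\times H$ we write
\begin{gather*}
U=w+b,\qquad\tilde U=U-\xi_R,\qquad v=\tilde U-\omega\times x,\qquad A=v\cdot\nabla U+\omega\times U,\\
\rho=(1+p/a)^{1/\gamma},\qquad Y(w,p)=\|\nabla w\|_{H^2}+\|\nabla p\|_{H^1}.
\end{gather*}
We shall solve, with $\tau=1$, the system
\begin{equation}\label{st}
\dv(\rho v)=0,\qquad LU-\nabla p=\tau\rho A\qquad\text{in }\Omega_R,
\end{equation}
in the set $\mathcal M=\{(w,p):Y(w,p)\le\eta a\}$. The small constant $\eta$ is fixed in the next lemma, and $a\ge1/\eta$. On $\mathcal M$, Lemma \ref{ineq}(iv) and Sobolev's inequality give
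\begin{equation}\label{small}
|v|_\sharp\le C\eta a,\qquad\|pq\|_{H^2}\le C\eta a\|q\|_{H^2},\qquad\tfrac12\le\rho\le2,\qquad\|\nabla\rho\|_{H^1}\le C .
\end{equation}

\begin{lemma}\label{lin}
If $\eta$ is small, then for $(\bar w,\bar p)\in\mathcal M$ and $f\in H^1$ the problem
\begin{equation}\label{linp}
Lw-\nabla p=f,\qquad(\gamma a)^{-1}\bar v\cdot\nabla p+(1+\bar p/a)\dv w=\mathrm{const}
\end{equation}
has a unique solution $(w,p)\in(H^3\cap H^1_0)\times H$. It satisfies
\begin{align}
Y(w,p)&\le C\big(\|f\|_{H^1}+\|f\|_{6/5}\big),\label{l1}\\
Y(w,p)&\le C_1\Theta,\qquad\Theta:=\|f\|_{H^1}+\|\nabla w\|_2+\|\nabla p\|_2 .\label{l2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal C=\dv L^{-1}\nabla$, with Dirichlet conditions. It is bounded on $H$ by \eqref{lame}. By Lemma \ref{ineq}(iv),
\[
\int p\,\mathcal Cp=\cQ(L^{-1}\nabla p)\simeq\|p\|_2^2 .
\]
Lemma \ref{coer} and interpolation give $\langle\mathcal Cp,p\rangle\ge c\|\nabla p\|_{H^1}^2-C\|p\|_2^2$. Thus, for a large fixed $N'$, the inner product $(p,q)_H=\langle p,q\rangle+N'\int pq$ is equivalent to that of $H^2$, and $(\mathcal Cp,p)_H\ge c\|p\|_{H}^2$. By \eqref{small}, the operator $(1+\bar p/a)\mathcal C$, taken modulo constants, is still coercive when $\eta$ is small.

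Composition with the flow of $\bar v$ is a strongly continuous group on $H^2/\R$. Its generator is $\bar v\cdot\nabla$, with domain $\{p:\bar v\cdot\nabla p\in H^2\}$. By Lemma \ref{transp}, its norm at time $t$ is at most $e^{C\eta a|t|}$. Hence $(\gamma a)^{-1}\bar v\cdot\nabla+C\eta$ is maximal accretive. For small $\eta$ it follows that $(\gamma a)^{-1}\bar v\cdot\nabla+(1+\bar p/a)\mathcal C$ has a uniformly bounded inverse on $H$. Apply this inverse to $-(1+\bar p/a)\dv L^{-1}f$ and put $w=L^{-1}(\nabla p+f)$. This gives existence, uniqueness and \eqref{l1}.

Next pair the second equation of \eqref{linp} with $p$ in $\langle\cdot,\cdot\rangle$. Lemma \ref{transp} and \eqref{small} give $\langle\dv w,p\rangle\le C\eta Y(w,p)^2$. Lemma \ref{coer} now yields \eqref{l2}.
\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{apr}
Every solution $(w,p)\in\mathcal M$ of \eqref{st} satisfies $\|\nabla U\|_2\le C$ and $Y(w,p)\le Ca^{4/5}$.
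\end{proposition}

\begin{proof}
\emph{Step 1.} Since $\dv(\rho v)=0$ and $v$ is tangent to $\pt\Omega_R$, we have $\int F(\rho)\dv v=0$ for every smooth $F$. In particular $\int p\dv w=0$. Test the momentum equation with $w$ and use \eqref{hopf}:
\[
\cQ(w)=\int Lb\cdot w-\tau\int\rho\big(w\cdot\nabla b+(b-V)\cdot\nabla b+\omega\times b\big)\cdot w\le\frac\mu2\|\nabla w\|_2^2+C\|\nabla w\|_2 .
\]
So $\|\nabla U\|_2\le C$. Put $Z=1+Y(w,p)+\|\nabla A\|_2$ and $\Pi=\|\nabla p\|_2$. Interpolation gives
\begin{equation}\label{gn}
\|\nabla(U,\tilde U)\|_3\le CZ^{1/4},\quad\|\nabla(U,\tilde U)\|_4\le CZ^{3/8},\quad\|\nabla^2U\|_2\le CZ^{1/2},\quad\|p\|_6\le C\Pi .
\end{equation}

\emph{Step 2.} Let $A_0=\omega\times b$ and $\phi=A-A_0$. On $\pt\Omega$ we have $v=0$ and $U=b$. On $\pt B_R$ we have $U=0$, and $v$ is tangential. Hence $\phi\in H^1_0$. Testing the momentum equation with $\phi$ gives
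\[
\tau\|A\|_2^2\le C(Z+\Pi)+C\Big|\int p\dv A\Big| .
\]
By \eqref{h1} and an integration by parts,
\[
\int p\dv A=\int(\gamma P-p)(\dv U)^2+\int p\,\pt_i\tilde U^k\pt_kU^i=O(a+\Pi Z^{1/4}).
\]
The momentum equation also gives $\Pi^2\le C\tau\|A\|_2^2+CZ$. Therefore
\begin{equation}\label{Pi}
\tau\|A\|_2^2+\Pi^2\le C(a+Z).
\end{equation}

\emph{Step 3.} Test \eqref{h2} with $\phi$. We have $\int\rho\dot\phi\cdot\phi=0$, $\|\dot A_0\|_{6/5}\le C$ and $\|\dot p\|_2\le Ca$. It follows that
\[
\|\nabla A\|_2^2\le C\Big(a+\|\cR\|_2^2+\Big|\int\dot p\dv A\Big|\Big).
\]
By \eqref{gn} and \eqref{Pi}, $\|\cR\|_2^2\le C(Z^{3/2}+aZ^{1/2})$. In the last integral the quadratic part drops out, because the flow is steady. Indeed, by \eqref{h1},
\[
\int\dot p\,v\cdot\nabla\dv U=-\frac\gamma2\int Pv\cdot\nabla(\dv U)^2=\frac{\gamma(1-\gamma)}2\int P(\dv U)^3 .
\]
Thus $|\int\dot p\dv A|\le Ca\|\nabla(U,\tilde U)\|_3^3\le CaZ^{3/4}$, and
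\[
\|\nabla A\|_2^2\le C(Z^{3/2}+aZ^{3/4}).
\]

\emph{Step 4.} The pair $(w,p)$ solves \eqref{linp} with $(\bar w,\bar p)=(w,p)$ and $f=\tau\rho A-Lb$. By \eqref{l2} and \eqref{Pi}, $Y^2\le C(\|\nabla A\|_2^2+a+Z)$. Hence $Z^2\le C(Z^{3/2}+aZ^{3/4})$, which means $Z\le Ca^{4/5}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Given $(\bar w,\bar p)\in\mathcal M$, let $(w^i,p^i)$, $i=0,1$, solve \eqref{linp} with $f^0=-Lb$ and $f^1=\br\bar A$. Let $\Theta^i$ be the corresponding quantities in \eqref{l2}. Define
\[
\tau=\min\Big\{1,\frac{\eta a}{2C_1\Theta^1}\Big\},\qquad(w,p)=(w^0,p^0)+\tau(w^1,p^1).
\]
By \eqref{l1}, $Y(w^0,p^0)\le C$. So $Y(w,p)\le C+\eta a/2$, and $(w,p)\in\mathcal M$ for large $a$. The set $\mathcal M$ is convex and compact in $W^{2,4}\times W^{1,4}$. In this topology $f^1\in H^1$ depends continuously on $(\bar w,\bar p)$. So do $(w^i,p^i)$ and $\tau$, by \eqref{l1}, compactness and uniqueness. Schauder's theorem gives a fixed point.

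At the fixed point, the second equation in \eqref{linp} reads $\dv(\rho v)=c\rho^{1-\gamma}$ for a constant $c$. Integration shows that $c=0$, so \eqref{st} holds. Suppose that $\tau<1$. Since $\tau f^1=Lw-\nabla p+Lb$ and $\tau(w^1,p^1)=(w-w^0,p-p^0)$, Proposition \ref{apr} gives
\[
\frac{\eta a}{2C_1}=\tau\Theta^1\le C\big(1+Y(w,p)\big)\le Ca^{4/5}.
\]
This is false for $a\ge a_0$, with $a_0$ independent of $R$. Hence $\tau=1$.

Finally let $R\to\infty$. The quantities $\|U\|_6$, $\|p\|_6$ and $Y$ stay bounded. A subsequence therefore converges in $W^{2,4}\times W^{1,4}$ on bounded subsets of $\Omega$ to a steady solution of \eqref{eq}. The limit equals $V$ on $\pt\Omega$ and obeys the stated bounds. As $(p,U)\in W^{1,6}(\Omega)$, it tends to zero at infinity. \qed

\section{The case with slow motion}

From now on we rescale time so that $P'(1)=1$, that is, $a=1/\gamma$. We fix $\varphi$ in \eqref{b} and work in the laboratory frame unless stated otherwise.

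\subsection{A priori estimates for differences}
One estimate yields both the uniform bound and the stability.

\begin{proposition}\label{key}
Let $0\le\beta<1/4$ and $s=\frac12+2\beta$. There are $\ep,C>0$, independent of $T$, with the following property. Let $\delta\le\ep$. Let $(\rho,u)$ be a strong solution on $[0,T]$. Let $(\br,\bu)$ be a strong solution for the same motion, with an additional force $\br f$ supported in $y_0(t)+B_2$. Suppose that $\cN_{[0,T]}\le\ep$ for both. Then $z=(\theta,w)=(\rho-\br,u-\bu)$ satisfies
\begin{multline*}
\|z(t)\|_*+\sup_{j\le0}2^{js}\|\Delta_jz(t)\|_2+\Big(\int_{(t-1)_+}^t\|\nabla w\|_2^2\,dt'\Big)^{1/2}\\
\le C(1+t)^{-\beta}\Big(\|z(0)\|_X+\sup_{t'\le T}(1+t')^\beta\|f(t')\|_2\Big).
\end{multline*}
\end{proposition}

The proof occupies this subsection. Let $\kappa=2^J\le1$ be a small number, to be chosen, and let $\ep\le\kappa^3$. \emph{Until $\kappa$ is fixed, constants do not depend on $\kappa$.} Put
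\[
\cD=\|\theta\|_*+\|\nabla w\|_2,\qquad k=\ep+\|\nabla u\|_{H^2}+\|\nabla\bu\|_{H^2},\qquad\cA(\theta,w)=(\dv w,\nabla\theta-Lw).
\]

The low frequencies are read from the conservative form of the equations. With $m=\rho u-\br\bu$,
\[
\theta_t+\dv m=0,\qquad m_t+\nabla\theta-Lw=\dv G-\br f,
\]
where $G=\br\bu\otimes\bu-\rho u\otimes u-(P(\rho)-P(\br)-\theta)I$. Since $\chi f=0$, the function $W=\chi(\theta,m)$ satisfies
\begin{equation}\label{W}
W_t+\cA W=\big(0,\ \dv(\chi G)-L(\chi(m-w))\big)+F\qquad\text{in }\R^3 .
\end{equation}
The commutator $F$ is supported in $\{|y-y_0|\le3\}$, so $\|F\|_1\le C\cD$. By Lemma \ref{ineq}(i), $q=\chi(G,m-w)$ obeys
\begin{equation}\label{q}
|q|\le g|z|\quad\text{with}\quad\|g\|_{L^{3,\infty}\cap L^\infty}\le C\ep,\qquad\text{and so}\quad\|q\|_2\le C\ep\cD .
\end{equation}
Define
\[
\ell=S_JW,\qquad\Lambda=\kappa^{1-s}\sup_{j\le J}2^{js}\|\Delta_jW\|_2,\qquad\tz=(\tilde\theta,\tilde w)=z-\chi\ell,
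\]
and $\tilde\cD=\|\tilde\theta\|_*+\|\nabla\tilde w\|_2$. Note that $\tilde w=0$ on $\pt\Omega(t)$. Since $s<1$ and $\|W\|_*\le C\cD$, we have $\|\ell\|_6+\|\nabla\ell\|_{H^1}\le C\min\{\Lambda,\cD\}$. Writing $\tz=(z-\chi W)+\chi(W-S_JW)$, we obtain
\begin{equation}\label{cmp}
\|\tz\|_2\le C\kappa^{-1}\cD,\qquad\tilde\cD\le C\cD,\qquad\cD\le\tilde\cD+C\Lambda,\qquad\|z\|_*\le\|\tz\|_2+C\Lambda .
\end{equation}
Finally, set
\[
\sigma(t)=(1+\kappa^2t)^{-\beta},\qquad M=\sup_{[0,T]}\frac\Lambda\sigma,\qquad M_1=M+\|z(0)\|_X+\sup_{[0,T]}\frac{\|f\|_2}\sigma .
\]
By \eqref{q}, $\sup_{j\le0}2^{j/2}\|\Delta_jW\|_2\le C\|z\|_X$. In particular $M<\infty$.

\begin{lemma}\label{high}
If $\kappa$ is small, then for $0\le t\le T$,
\[
\|\tz(t)\|_2^2+\int_{(t-\kappa^{-2})_+}^t\cD^2\,dt'\le C\kappa^{-2}\sigma(t)^2M_1^2 .
\]
\end{lemma}

\begin{proof}
A dot denotes $\pt_t+u\cdot\nabla$. Let $\mathsf h(\rho)=\int_1^\rho P'(r)r^{-1}dr$. Subtracting the equations gives $\dot z+\cA z=(h_0,h_1-f)$, where
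\begin{align*}
h_0&=-w\cdot\nabla\br-(\rho-1)\dv w-\theta\dv\bu,\\
h_1&=-w\cdot\nabla\bu+(\rho^{-1}-1)Lw-\nabla\big(\mathsf h(\rho)-\mathsf h(\br)-\theta\big)+(\rho^{-1}-\br^{-1})L\bu .
\end{align*}
We measure $(h_0,h_1)$ in $L^2\times H^{-1}(\Omega(t))$. The last term in each line is bounded by $Ck\|\theta\|_*$, because $\theta\in L^2+L^6$, $\nabla\bu\in L^3\cap L^\infty$ and $L\bu\in L^3$. The other terms are bounded by $C\ep\cD$. Here we use Lemma \ref{ineq}(i), and the fact that $\rho^{-1}-1$ is a multiplier on $H^1_0$ of norm $O(\ep)$. Consequently
\begin{equation}\label{tz}
\dot{\tz}+\cA\tz=h+r,
\end{equation}
with
\[
h=(h_0,h_1)-u\cdot\nabla(\chi\ell),\qquad r=-\chi S_J(W_t+\cA W)-[\pt_t+\cA,\chi]\ell-(0,f).
\]
By \eqref{W} and \eqref{q}, $\|S_J(W_t+\cA W)\|_{\dot H^{-1}}\le C(\kappa^{1/2}+\ep)\cD$. The other two terms of $r$ are supported in $\{|y-y_0|\le3\}$. Thus
\begin{equation}\label{hr}
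\begin{gathered}
\|h\|_{L^2\times H^{-1}}\le C\ep\cD+Ck(\|\tz\|_2+\Lambda),\\
\Big|\int r\cdot\phi\Big|\le C\mathsf r\|\phi\|_*\quad\text{for all }\phi\in L^2,\qquad\mathsf r:=\kappa^{1/2}\cD+\Lambda+\|f\|_2 .
\end{gathered}
\end{equation}
In particular $\|r\|_2\le C\mathsf r$. Put
\[
\mathsf e=\|h\|_{L^2\times H^{-1}}(\|\tz\|_2+\tilde\cD)+\mathsf r\tilde\cD+k\|\tz\|_2^2 .
\]
The boundary moves with the velocity $u$. Testing \eqref{tz} with $\tz$ therefore gives
\begin{equation}\label{e1}
\frac12\frac d{dt}\|\tz\|_2^2+\cQ(\tilde w)\le C\mathsf e .
\end{equation}

To recover the dissipation of the density, let $\psi=(1-\Delta)^{-1}\tilde w$, with Dirichlet conditions on $\pt\Omega(t)$. Then $\|\psi\|_{H^2}\le C\|\tilde w\|_2$ and $\|\nabla\psi\|_2\le\|\nabla\tilde w\|_2$. The derivative $\dot\psi$ also vanishes on the boundary, and
\[
(1-\Delta)\dot\psi=\dot{\tilde w}-\Delta u\cdot\nabla\psi-2\nabla u:\nabla^2\psi .
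\]
The last two terms are $O(k\|\tilde w\|_2)$ in $L^2$. Differentiate $\int\tilde\theta\dv\psi$ and insert \eqref{tz}. The term $-\nabla\tilde\theta$ in $\dot{\tilde w}$ contributes exactly $\|\nabla\tilde\theta\|_{H^{-1}}^2$, and we obtain
\begin{equation}\label{e2}
\frac d{dt}\int\tilde\theta\dv\psi\ge\|\nabla\tilde\theta\|_{H^{-1}}^2-C\|\nabla\tilde w\|_2\tilde\cD-C\mathsf e .
\end{equation}
For a small fixed $c_0$, the functional $\cE=\frac12\|\tz\|_2^2-c_0\int\tilde\theta\dv\psi$ is comparable to $\|\tz\|_2^2$. By \eqref{e1}, \eqref{e2} and Lemma \ref{ineq}(iii), it satisfies $\cE'+c\tilde\cD^2\le C\mathsf e$. By \eqref{cmp} and \eqref{hr},
\[
\mathsf e\le C(\kappa^{1/2}+\ep\kappa^{-1})\cD^2+C(\Lambda+\|f\|_2)\cD+C\kappa^{-1}k(\|\tz\|_2+\Lambda)\cD .
\]
For small $\kappa$, Young's inequality and \eqref{cmp} now give
\[
\cE'+c\kappa^2\cE+c\cD^2\le C(\Lambda^2+\|f\|_2^2)+C\kappa^{-2}k^2(\cE+\Lambda^2).
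\]
On every unit time interval, $\int\kappa^{-2}k^2\le C\kappa^4$, which is negligible against the damping rate $c\kappa^2$. Also $\cE(0)\le C\kappa^{-2}\|z(0)\|_X^2$. Gronwall's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{low}
If $\kappa$ is small, then $M\le C\|z(0)\|_X+C\kappa^{1/2}M_1$.
\end{lemma}

\begin{proof}
For $j\le0$ we have the standard bound $\|e^{-t\cA}\Delta_jW\|_2\le Ce^{-c4^jt}\|\Delta_jW\|_2$ in $\R^3$. It follows from the Lyapunov function $|\hat\theta|^2+|\hat m|^2+c\operatorname{Re}(i\zeta\hat\theta\cdot\overline{\hat m})$.

Let $1/r_0=5/6-s/3$, so that $3/2\le r_0<2$. Since $|q|\le g|\tz|+g|\ell|$, \eqref{bern} gives
\[
\|\Delta_jq\|_2\le C2^{j(1-s)}\|q\|_{L^{r_0,\infty}}\le C\ep\,2^{j(1-s)}\big(\|\tz\|_2+\kappa^{s-1}\Lambda\big).
\]
Also $\|\Delta_jF\|_2\le C2^{3j/2}\cD$. As $s\ge1/2$, Duhamel's formula for \eqref{W} yields, for $j\le J$,
\begin{multline*}
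\kappa^{1-s}2^{js}\|\Delta_jW(t)\|_2\le C(4^j\kappa^{-2})^\beta e^{-c4^jt}\|z(0)\|_X\\
+C\int_0^t4^je^{-c4^j(t-t')}\big(\kappa^{1/2}\cD+\ep\|\tz\|_2+\ep\Lambda\big)dt' .
\end{multline*}
Put $\alpha=4^j\kappa^{-2}\le1$ and $\Xi=\kappa^2t$. The first term is at most $C\sigma(t)\|z(0)\|_X$, because $\alpha^\beta e^{-c\alpha\Xi}\le C(1+\Xi)^{-\beta}$. Split the integral into intervals of length $\kappa^{-2}$, starting from $t$. By Lemma \ref{high} and the Cauchy--Schwarz inequality, it is at most
\[
C(\kappa^{1/2}+\ep\kappa^{-1})M_1\sum_{0\le n\le\Xi}\alpha e^{-c\alpha n}(1+\Xi-n)^{-\beta}.
\]
The sum is at most $C(1+\Xi)^{-\beta}$, uniformly in $\alpha\le1$. To see this, treat $n\le\Xi/2$ and $n>\Xi/2$ separately and use $\beta<1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $\kappa$ so small that both lemmas hold and $C\kappa^{1/2}\le1/2$ in Lemma \ref{low}. Then $M_1\le C(\|z(0)\|_X+\sup\|f\|_2/\sigma)$. Since $z=\tz+\ell-(1-\chi)\ell$, the assertion follows from Lemma \ref{high} and the definition of $M$.
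\end{proof}

\subsection{Higher-order estimates}

\begin{lemma}\label{higher}
Let $(\rho,u)$ be a strong solution with $(\rho-1,U)\in C([0,T];H^2)$. Suppose that $\delta\le\ep$ and $\cN_{[0,T]}(\rho,u)\le\ep$, with $\ep$ small. Put
\[
B=\delta+\|(\rho_0-1,U_0)\|_X+\sup_{[0,T]}\|(\rho-1,u)\|_* .
\]
Then, with $C$ independent of $T$,
\begin{gather}
\|\nabla(\rho,u)(t)\|_{H^1}^2+\int_{(t-1)_+}^t\|\nabla u\|_{H^2}^2\,dt'\le CB^2\qquad(0\le t\le T),\label{hi1}\\
\|\dot u(t)\|_{H^1}+\|\nabla u(t)\|_{H^2}\le CB\qquad(1\le t\le T).\label{hi2}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y=\|\nabla u\|_{H^2}+\|\nabla p\|_{H^1}$, $A=\dot u$, $A_0=b_t+b\cdot\nabla b$ and $\phi=A-A_0$. Then $\phi\in L^2_tH^1_0(\Omega(t))$. Lemma \ref{hoff}, used in the laboratory frame, gives
\[
\rho\dot\phi-L\phi=F_1:=\dv\cR-\nabla\dot p+LA_0-\rho\dot A_0 .
\]
Here $\|\cR\|_2+\|\dot p\|_2\le C(\|\nabla u\|_2+\ep Y)$ and $\|F_1\|_2\le C(Y+\delta)$. We regard this as a linear parabolic equation for $\phi$. Its two standard energy estimates, obtained by testing with $\phi$ and with $\dot\phi$, are
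\begin{gather}
\frac d{dt}\int\rho|\phi|^2+\cQ(\phi)\le C\big(\|\nabla u\|_2^2+\ep^2Y^2+\delta^2\big),\label{a1}\\
\frac d{dt}\cQ(\phi)\le C(Y^2+\delta^2)+CY\cQ(\phi).\label{a2}
\end{gather}

In the frame of the body, $p_t+(U-V)\cdot\nabla p=-(1+\gamma p)\dv U$. We have $|U-V|_\sharp\le C(Y+\delta)$ and $\|\nabla p\|_{H^1}\le C\ep$. Apply Lemma \ref{transp}, and then Lemma \ref{coer} with $w=U-b$ and $f=\rho A-Lb$. The result is
\begin{equation}\label{a3}
\frac d{dt}\langle p,p\rangle+cY^2\le C\big(\cQ(\phi)+\|\nabla u\|_{H^1}^2+\|\nabla\rho\|_2^2+\delta^2\big),
\end{equation}
where we used $\|A\|_2\le C(\|\nabla^2u\|_2+\|\nabla\rho\|_2)$. By Lemma \ref{ineq}(ii), $\|\nabla u\|_{H^1}+\|\nabla\rho\|_2\le\eta Y+C_\eta B$ for any $\eta>0$. Add a large multiple of \eqref{a1} to \eqref{a3}. For $\mathcal F=\langle p,p\rangle+C_2\int\rho|\phi|^2$ we get
\[
\mathcal F'+cY^2\le CB^2,\qquad\mathcal F\le C(Y^2+\delta^2),\qquad\mathcal F(0)\le CB^2 .
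\]
Hence $\mathcal F(t)+\int_{(t-1)_+}^tY^2\le CB^2$. Now \eqref{hi1} follows from \eqref{equiv}, \eqref{lame} and Lemma \ref{ineq}(ii). Since $\cQ(\phi)\le C(Y^2+\delta^2)$, the uniform Gronwall lemma applied to \eqref{a2} gives $\cQ(\phi)\le CB^2$ for $t\ge1$. With \eqref{lame}, this is \eqref{hi2}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Let $\ep\le\ep_0$ be admissible in Lemma \ref{higher}, and in Proposition \ref{key} for both exponents $0$ and $\beta$. Write $z_0=(\rho_0-1,U_0)$.

(1) Assume first that $z_0\in H^2$. The pair $(1,b)$ solves \eqref{lab} with the force $f=b_t+b\cdot\nabla b-Lb$, and $\|f\|_2\le C\delta$. Compare $(\rho,u)$ with this pair by Proposition \ref{key} with exponent $0$, and then use Lemma \ref{higher}. We find
\[
\cN_{[0,T]}(\rho,u)\le\ep\quad\Longrightarrow\quad\cN_{[0,T]}(\rho,u)\le C(\delta+\|z_0\|_X).
\]
For small $\varepsilon$ the right side is at most $\ep/2$. By continuity in $T$, this bound holds as long as the solution exists. It also bounds $(\dot\rho,\dot u)$ in $L^2$, so $\|(\rho-1,u)\|_2$ stays finite on bounded time intervals. By Proposition \ref{local} the solution is global.

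For general $z_0\in X$, use the data $z_0-\chi S_{-n}z_0$. They lie in $H^2$, satisfy the boundary condition, have norm at most $C\|z_0\|_X$ in $X$, and converge to $z_0$ in $L^6$. The corresponding solutions obey \eqref{bound}, and their time derivatives are bounded in $L^2$. A subsequence converges locally uniformly to a strong solution that obeys \eqref{bound}. It is unique by Proposition \ref{local}.

(2) Start at time $-n$ from $(1,b(-n))$. The same compactness argument produces a strong solution $(\rho_*,U_*)$ on $\R$ with $\cN_\R\le C\delta$. Given two such solutions, apply Proposition \ref{key} with $f=0$ from an initial time tending to $-\infty$. It shows that they coincide. Applied from time $0$, it gives \eqref{decay}. By Lemma \ref{ineq}(ii) and \eqref{bound}, $\|\nabla z(t)\|_2\to0$. Hence $\|z\|_\infty\le C\|\nabla z\|_2^{1/2}\|\nabla z\|_{H^1}^{1/2}\to0$.

(3) If the motion is constant, the time translates of $(\rho_*,U_*)$ solve the same problem \eqref{eq}--\eqref{bc}. By uniqueness they all coincide. For the last assertion, apply Proposition \ref{key} from time $\max\{t_0,0\}$. \qed

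\section{The case with large oscillations and vacuum}

\subsection{Reduction to the relative energy}
Let $\gamma>3/2$, and extend all solutions by $(1,b)$ inside the body. A \emph{finite energy weak solution} is a pair $(\rho,u)$ with the following properties.

$\bullet$ $\rho\ge0$ and $u-b\in L^2_{\rm loc}([0,\infty);\dot H^1)$. The energy $\cE_b=\int\big(\frac12\rho|u-b|^2+\cH(\rho|1)\big)$ is bounded on bounded time intervals.

$\bullet$ The continuity equation holds in $\R^3$, in distributions and in the renormalized sense. The momentum equation holds in distributions in the fluid region. The functions $\rho$ and $\rho u$ are weakly continuous in time and attain the data.

$\bullet$ For almost every $t$,
\[
\cE_b(t)+\int_0^t\cQ(u-b)\le\cE_b(0)+\int_0^t\!\!\int\big(Lb-\rho(b_t+u\cdot\nabla b)\big)\cdot(u-b).
\]

\noindent For the existence of weak solutions when the motion is constant, see \cite{KNN}. We use only the definition.

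Let $(\br,\bu)$ be the global $H^2$ solution with data $(1,b(0))$, and let $\bar A$ be its acceleration. Section 4 gives
\begin{equation}\label{ref}
\cN_{[0,\infty)}(\br,\bu)+\sup_{t\ge1}\big(\|\nabla\bu\|_{H^2}+\|\bar A\|_{H^1}\big)\le C\delta .
\end{equation}
Put $w=u-\bu$ and $\cE=\int\big(\frac12\rho|w|^2+\cH(\rho|\br)\big)$. Following \cite{FJN} (see also \cite{ENO}), test the momentum equation with $\bu-b$, and the continuity equation with $\frac12(|\bu|^2-|b|^2)$ and $\mathsf h(\br)$. These functions are admissible by density. Indeed, $\rho-1\in L^2+L^{3/2}$, $\rho u\in L^2+L^{6/5}$, $\rho|u|^2\in L^1$ and $p\in L^2+L^1$, locally uniformly in time. Combining the three identities with the energy inequality gives
\begin{gather}
\cE(t)+\int_0^t\cQ(w)\le\mathcal G(t):=\cE(0)+\int_0^t|\mathcal I|\qquad\text{for a.e. }t,\label{rel}\\
\mathcal I=\int\Big(\rho\,w\cdot\nabla\bu\cdot w+(\gamma-1)\cH(\rho|\br)\dv\bu+\frac{\rho-\br}{\br}L\bu\cdot w\Big).\notag
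\end{gather}
Choose $E=C(1+E_0)$ with $\cE(0)\le E-1$. In the next two lemmas we assume that $\mathcal G(T)\le E$. The constants $C_E$ may depend on $E$, but not on $T$ or $\delta$.

Let $\pi=P(\rho)-P(\br)$, so that $\pi\ge-1$. Fix a smooth nondecreasing function $\mathsf T$ with $\mathsf T(r)\le r$, $\mathsf T(r)=r$ for $r\le1$ and $\mathsf T(r)=2$ for $r\ge3$. Put
\[
\vt=\mathsf T(\pi),\qquad\Sigma=\{\pi>1\},\qquad\cD_1=\|\nabla w\|_2,\qquad\cD_2^2=\|\vt\|_*^2+\int_\Sigma\rho^\gamma .
\]
Outside $\Sigma$ the density is bounded and $|\rho-\br|\le C|\vt|$. The set $\{\rho<1/2\}$ has measure at most $CE$. For almost every $t\le T$ we therefore have
\begin{equation}\label{basic}
\begin{gathered}
\|\vt\|_{L^2\cap L^\infty}+\cD_2+\|\rho w\|_{L^2+L^{6/5}}\le C_E,\qquad\|w\|_2\le C_E(1+\cD_1),\\
\|\rho1_\Sigma\|_{3/2}+\|\rho-\br\|_{L^{3/2}+L^6}\le C_E\cD_2,\\
\|(\rho-1)w1_{\Sigma^c}\|_2\le C_E\cD_1,\qquad\|\rho w1_\Sigma\|_{6/5}\le C_E\cD_1\cD_2 .
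\end{gathered}
\end{equation}

\subsection{A priori estimates}

\begin{lemma}\label{rem}
For almost every $t\in[1,T]$, $|\mathcal I|\le C_E\delta(\cD_1^2+\cD_2^2)$.
\end{lemma}

\begin{proof}
For $f_1,f_2\in L^2$ we have
\begin{equation}\label{mult}
\Big|\int\pt_i\bu\,f_1f_2\Big|\le C\delta\|f_1\|_*\|f_2\|_* .
\end{equation}
To see this, split $f_l=S_0f_l+(f_l-S_0f_l)$. In the term with two low-frequency factors, integrate by parts and use Lemma \ref{ineq}(i). In the others use $\nabla\bu\in L^3\cap L^\infty$.

The first term of $\mathcal I$ is bounded by \eqref{mult} and \eqref{basic}, after writing $\rho=1+(\rho-1)$. For the other two, put $g=|\vt|+|\br-1|$. Taylor's formula gives
\[
\cH(\rho|\br)=\tfrac12\vt^2+O(g\vt^2+\rho^\gamma1_\Sigma),\qquad\frac{\rho-\br}\br=\vt+O(g|\vt|+\rho1_\Sigma).
\]
Since $\|g\nabla\bu\|_{L^{3/2}\cap L^\infty}\le C_E\delta$, the first expansion and \eqref{mult} bound the second term. The second expansion shows that $(\rho-\br)/\br-S_0\vt$ has norm at most $C_E\cD_2$ in $L^2+L^{3/2}$. We pair this part with $L\bu\in L^3\cap L^6$ and $w\in L^6$. Finally, an integration by parts gives
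\[
\Big|\int_{\Omega(t)}S_0\vt\,L\bu\cdot w\Big|\le C\|\nabla\bu\|_3\cD_1\cD_2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{pres}
If $\delta$ is small in terms of $E$, then $\int_1^T\cD_2^2\,dt\le C_E$.
\end{lemma}

\begin{proof}
\emph{Step 1: the test function.} For $0<\kappa\le1$ let
\[
\vt_\kappa=\kappa^2(\kappa^2-\Delta)^{-1}\vt,\qquad\phi_0=-\nabla(\kappa^2-\Delta)^{-1}\vt,\qquad\mathcal P^2=\int\vt(\vt-\vt_\kappa),
\]
all in $\R^3$. Then $\dv\phi_0=\vt-\vt_\kappa$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\|\vt\|_*+\|\vt-\vt_\kappa\|_2\le C\mathcal P\le C_E,\qquad\|\vt_\kappa\|_\infty\le C\kappa^{3/2}\mathcal P,
\]
with constants independent of $\kappa$.

Let $\mathcal Bg$ be the velocity in the Stokes problem on $\Omega_4$ with zero force, zero boundary values, and divergence equal to $g$ minus its mean. For $1<q<\infty$ and $k\ge0$, $\mathcal B$ maps $W^{k,q}$ to $W^{k+1,q}$. By duality it maps $(W^{1,q'})'$ to $L^q$. We let $\Omega_4$ and $\mathcal B$ move with the body, and set
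\[
\phi=\chi\phi_0+\mathcal B\big[\dv((1-\chi)\phi_0)\big].
\]
Then $\phi=0$ on $\pt\Omega(t)$. Since $\vt=0$ in the body,
\[
\dv\phi=\vt-\vt_\kappa-m_0 1_{\Omega_4},\qquad m_0=|\Omega_4|^{-1}\int_S\vt_\kappa=O(\kappa^{3/2}\mathcal P).
\]
Fix $\kappa=\kappa(E)$ so small that $\|\vt_\kappa\|_\infty+|m_0|\le\frac12$ and $|m_0\int_{\Omega_4}\vt|\le\frac12\mathcal P^2$. The function $\pi-\vt$ is nonnegative and supported in $\Sigma$, where $\vt\ge1$. In particular $|\Sigma|\le4\|\vt-\vt_\kappa\|_2^2$, and
\begin{equation}\label{pos}
\int\pi\dv\phi\ge\frac12\mathcal P^2+\frac12\int(\pi-\vt)\ge c\,\cD_2^2 .
\end{equation}
Moreover,
\begin{equation}\label{ph1}
\|\phi\|_{H^1}\le C_E\cD_2,\qquad\|\phi\|_{W^{1,q}}\le C_{E,q}\quad(2\le q<\infty).
\end{equation}

\emph{Step 2: its time derivative.} The renormalized continuity equation and the equation for $\br$ give $\vt_t+\dv(\vt u)=h$ in $\R^3$, where
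\[
h=\vt\dv u-\mathsf T'(\pi)\big(\gamma P(\rho)\dv w+\gamma\pi\dv\bu+w\cdot\nabla P(\br)\big).
\]
By \eqref{ref} and \eqref{basic}, $\|h\|_2+\|\vt u\|_2\le C_E(\cD_1+\cD_2)$ and $\|\vt u\|_6\le C(1+\cD_1)$. We claim that
\begin{equation}\label{ph2}
\|\phi_t\|_{L^2\cap\dot H^{-1}}\le C_E(\cD_1+\cD_2),\qquad\|\phi_t\|_6\le C_E(1+\cD_1).
\end{equation}
For $\chi\phi_0$ this follows from $\pt_t\phi_0=-\nabla(\kappa^2-\Delta)^{-1}(h-\dv(\vt u))$. The other part of $\phi$ has bounded support, and the argument of $\mathcal B$ is $(1-\chi)(\vt-\vt_\kappa)-\nabla\chi\cdot\phi_0$. In the frame of the body, $\vt_t=h-\dv(\vt(U-V))$ with $U-V=0$ on $\pt\Omega$. So the negative-norm bound for $\mathcal B$ applies with $q=2$ and $q=6$. The change of frame adds only terms controlled by \eqref{ph1}. This proves \eqref{ph2}.

\emph{Step 3: the pressure estimate.} The momentum equations give
\[
(\rho w)_t+\dv(\rho w\otimes u)-Lw+\nabla\pi=-\rho w\cdot\nabla\bu-(\rho-\br)\bar A .
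\]
We test this equation with $\phi$. This is justified by first mollifying $\vt$, because the divergences of the resulting fields are uniformly bounded and converge almost everywhere. By \eqref{ref}, \eqref{basic}, \eqref{ph1} and \eqref{ph2},
\begin{gather*}
\Big|\int\rho w\cdot\phi\Big|\le C_E,\qquad\Big|\int(\rho-\br)\bar A\cdot\phi\Big|\le C_E\delta\cD_2^2,\\
\Big|\int\rho w\cdot\phi_t\Big|+\int\big(|\nabla w||\nabla\phi|+\rho|w||\bu||\nabla\phi|+\rho|w||\nabla\bu||\phi|\big)\le C_E\cD_1(\cD_1+\cD_2).
\end{gather*}
It remains to bound $\int\rho|w|^2|\nabla\phi|$. Outside $\Sigma$ it is at most
\[
C\|w\|_3\|w\|_6\|\nabla\phi\|_2\le C_E\cD_1(\cD_1+\cD_2).
\]
On $\Sigma$ it is at most $\|\rho1_\Sigma\|_{\gamma_0}\|w\|_6^2\|\nabla\phi\|_q\le C_E\cD_1^2$. Here $\gamma_0=\min\{\gamma,2\}$ and $1/q=2/3-1/\gamma_0$, which is positive because $\gamma>3/2$. In view of \eqref{pos},
\[
\int_1^T\cD_2^2\le C_E+C_E\int_1^T\cD_1(\cD_1+\cD_2)+C_E\delta\int_1^T\cD_2^2 .
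\]
Since $\mu\int_0^T\cD_1^2\le E$ by \eqref{rel}, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Assume that $\mathcal G(T)\le E$. For $t\le\min\{1,T\}$ we have $\|\rho-\br\|_{L^2+L^{3/2}}\le C_E$, and so $|\mathcal I|\le C_E\|\nabla\bu\|_{H^2}(1+\cD_1)$. By \eqref{ref} and \eqref{rel}, the integral of $|\mathcal I|$ over these times is at most $C_E\delta$. Lemmas \ref{rem} and \ref{pres} give the same bound on $[1,T]$. Hence
\[
\mathcal G(T)\le E-1+C_E\delta\le E-\tfrac12
\]
if $\delta\le\delta_0(E_0)$. As $\mathcal G$ is continuous, this holds for all $T$, and therefore
\[
\int_1^\infty\Big(\|\nabla(u-\bu)\|_2^2+\|\rho-\br\|_{L^{3/2}+L^6}^2\Big)dt<\infty .
\]
By Theorem \ref{T2}, $(\br,\bu)$ converges to $(\rho_*,U_*)$ in the sense of \eqref{decay}. Since $L^2\subset L^{3/2}+L^6$, the theorem follows. \qed

\end{document}
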